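\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\bi}{\mathbf i}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\CB}{\mathcal B}
\newcommand{\CS}{\mathcal S}
\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\hT}{\widehat{\mathcal T}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\hN}{\widehat{\nabla}}
\newcommand{\La}{\Lambda}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[The reflection character and Deligne--Lusztig varieties]{The subregular cell and the reflection character in the cohomology of Deligne--Lusztig varieties}
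\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a split simple simply laced group over $\mathbb F_q$ and let $X(w)$ be the Deligne--Lusztig variety of an element $w$ of its Weyl group. The alternating sum of the cohomology groups of $X(w)$ is known, but the individual groups are not. For every $w$ and every degree, we determine the multiplicity of the reflection character of $G(\mathbb F_q)$ and of its Alvis--Curtis dual. The answer is given by a twisted centre of a finite dimensional quotient of the preprojective algebra. For $\mathrm{GL}_n$ it is a count of nested arches in the permutation $w$, and does not depend on $q$.

The proof expresses each of the two multiplicity spaces through a twisted trace on Soergel bimodules. These traces factor through the subregular cell quotient, where they are rigid and can be computed with the zigzag algebra.
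\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a connected reductive group over $\overline{\mathbb F}_q$ with Frobenius endomorphism $F$ and Weyl group $W$. To an element $w\in W$ of length $|w|$, Deligne and Lusztig \cite{DL} attached a smooth variety $X(w)$ of dimension $|w|$ with an action of the finite group $G^F$. The irreducible constituents of the cohomology of these varieties are the unipotent characters.

It is a long-standing open problem to decompose the individual groups $H^j_c(X(w))$. Their alternating sum is known, even together with the action of Frobenius \cite{Lu2}, but it does not separate the degrees, and it loses the constituents that cancel. The groups themselves have been found for special elements or small groups: for Coxeter elements \cite{Lu1}, in rank two up to some cases in type $G_2$ \cite{DMR}, for roots of the full twist in type $A$ \cite{Du,BDR}, and for small general linear groups \cite{Or}. One can instead fix a character and let $w$ be arbitrary. To our knowledge, in arbitrary rank this has been done only for the trivial and the Steinberg characters, which occur once, in degrees $2|w|$ and $|w|$ respectively \cite[\S3.3]{DMR}.

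In this paper we solve the problem for the next two characters, when $G$ is split and simply laced. These are the reflection character $\chi$ and its Alvis--Curtis dual $\chi'$. For $\mathrm{GL}_n$ they correspond to the partitions $(n-1,1)$ and $(2,1^{n-2})$. Their multiplicities depend on much more than the length of $w$, and cancellations in the alternating sum do occur. We do not solve the problem for the remaining unipotent characters.

\subsection{Multiplicities of two unipotent characters}
Let $\Pi$ be the preprojective algebra of the Dynkin diagram of $G$. Each $w\in W$ determines a graded quotient $\La_w$ of $\Pi$ \cite{IR,BIRS}. Let $z_k(w)$ be the dimension of the space of linear combinations $x$ of closed paths of length $2k-2$ in $\La_w$ such that
\[
ax=q^{1/2}xa\qquad\text{for every arrow }a.
\]
We prove that $\chi'$ occurs only in degrees $|w|$ and $|w|+1$, and that in degree $|w|+1$ it occurs with Frobenius eigenvalue $q^k$ exactly $z_k(w)$ times. The character $\chi$ occurs in degree $2|w|-2k+1$ exactly $z_k(w^{-1})$ times. The remaining multiplicities are obtained by adding coefficients of a Hecke algebra character (Theorem~\ref{main}). In particular, Alvis--Curtis duality exchanges the Frobenius weight with the cohomological degree (Corollary~\ref{mirror}). For $\mathrm{GL}_n$ all these numbers can be read off from a rooted tree attached to $w$ (Theorem~\ref{mainA}). For $\chi'$ we also treat the varieties attached to arbitrary positive braids (Theorem~\ref{braids}).

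\subsection{Cohomology via traces on Soergel bimodules}
The cohomology of Deligne--Lusztig varieties is a Frobenius-twisted trace of the Hecke category; see, for example, \cite{Lu3}. We use two forms of this principle. The first comes from smooth compactifications and is adapted to $\chi'$. The second comes from the free-monodromic tilting sheaves of \cite{BY} and is adapted to $\chi$. The idea of applying the Deligne--Lusztig construction to these sheaves, where it is concentrated in one degree, is due to Eteve \cite{Et}.

In both cases we obtain a functor on Soergel bimodules which kills all two-sided cells below the subregular one, and we show that such a functor is unique. We may therefore replace it by an algebraic model. The model is built from the action of Soergel bimodules on the zigzag algebra, which goes back to \cite{KS,HK,Ro,El}, and from the quantum Hochschild homology of \cite{BPW}. Ordinary Hochschild homology of Khovanov--Seidel bimodules was studied in \cite{AGW}. Kazhdan--Lusztig multiplicities have been computed by passing to the subregular cell quotient in \cite{BKK} for affine Weyl groups; see \cite{KMM} for related results on symmetric groups. Here we need the differentials of a Rouquier complex in this quotient as well as its terms, and these are recorded by $\La_w$.

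\subsection{Structure of the paper}
Section~\ref{s2} fixes notation and states the results. In Section~\ref{s3} we define subregular traces and prove that they are rigid. In Section~\ref{s4} we construct two of them geometrically. Section~\ref{s5} contains the algebraic model and the proof of Theorem~\ref{main}, and Section~\ref{s6} the proof of Theorem~\ref{mainA}. Some questions left open are listed in Section~\ref{s7}. The facts about Soergel bimodules and tilting sheaves on which we rely are stated in Appendix~\ref{app}.

\section{Deligne--Lusztig varieties and their cohomology}\label{s2}

\subsection{Varieties, characters and preprojective algebras}

\subsubsection{The group $G$: notation}
From now on $G$ is adjoint, simple and simply laced, of rank $r\geqslant2$, and $F$ is a split Frobenius endomorphism. Let $\mathbf B=\mathbf T\mathbf U$ be an $F$-stable Borel subgroup with $\mathbf T$ split, and let $\CB=G/\mathbf B$. We write $I$ for the set of vertices of the Dynkin diagram, and $i\sim j$ for adjacent vertices. The simple reflections, simple roots and fundamental weights are $s_i,\alpha_i,\varpi_i$.

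Cohomology is taken with coefficients in $\kk=\overline{\mathbb Q}_\ell$, where $\ell\nmid q$, and we fix $q^{1/2}\in\kk$. For a $G^F$-module $M$ and an irreducible character $\rho$ we put $M_\rho=\Hom_{G^F}(\rho,M)$.

\subsubsection{The varieties}
The variety $X(w)$ consists of the $b\in\CB$ such that $(b,F(b))$ is in relative position $w$. For all $q$ one has
\begin{equation}\label{vanish}
H^j_c(X(w))=0\qquad\text{for }j<|w|,
\end{equation}
see \cite{Ha} or \cite[\S3.3]{DMR}.

For a word $\bi=(i_1,\dots,i_k)$ in $I$, let $\overline X(\bi)$ be the variety of sequences $(b_0,\dots,b_k)$ in $\CB$ such that $b_k=F(b_0)$ and each pair $(b_{t-1},b_t)$ is in relative position $s_{i_t}$ or $1$. It is smooth and projective. The conditions $b_{t-1}=b_t$ define a divisor with normal crossings, and the intersections of these $k$ hypersurfaces are the varieties $\overline X(\bi')$ for the subwords $\bi'$ of $\bi$. We denote the complement of the divisor by $X(\bi)$. If $\bi$ is a reduced word for $w$, then $X(\bi)\simeq X(w)$ \cite[\S9]{DL}.

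\subsubsection{The characters $\chi$ and $\chi'$}
Consider the Hecke algebra of $W$, with $(T_i-v^2)(T_i+1)=0$. Set
\[
g_{ii}=1+v^2,\qquad g_{ij}=v\ \text{ if }i\sim j,\qquad g_{ij}=0\ \text{ otherwise}.
\]
Let $E'$ be the module with basis $y_i$, $i\in I$, and action $(1+T_i)y_j=g_{ij}y_i$. At $v=1$ it is the reflection representation tensored with the sign. Let $E$ be the module that deforms the reflection representation itself. Clearly
\begin{equation}\label{tword}
t_\bi(v):=\tr\bigl((1+T_{i_1})\cdots(1+T_{i_k}),E'\bigr)=g_{i_1i_2}g_{i_2i_3}\cdots g_{i_ki_1}\quad(k\geqslant1),
\end{equation}
and $t_\emptyset=r$.

Let $\chi$ and $\chi'$ be the constituents of $\kk[\CB^F]$ corresponding to $E$ and $E'$. In simply laced type each of them forms a family by itself. The trace formula (see \cite{Lu2} and \cite[\S3.3]{DMR}) therefore gives, for all $m\geqslant0$,
\begin{equation}\label{lefschetz}
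\sum_j(-1)^j\tr\bigl(F^m,H^j_c(X(\bi))_{\chi'}\bigr)=\tr(T_{i_1}\cdots T_{i_k},E')\big|_{v^2=q^m},
\end{equation}
and the same formula holds for $\chi$ and $E$.

\subsubsection{The algebras $\La_w$}
Consider the quiver with vertex set $I$ and an arrow $(i|j)$ from $i$ to $j$ whenever $i\sim j$. Paths are composed from left to right, so that $(i|j)=e_i(i|j)e_j$. The preprojective algebra $\Pi$ is the quotient of the path algebra by the elements
\[
\omega_i=\sum_{j\sim i}(i|j)(j|i).
\]
Since the diagram is a tree, the usual signs can be absorbed into the arrows. We grade $\Pi$ by path length. Put $\fa_i=\Pi(1-e_i)\Pi$, and for a reduced word $\bi$ for $w$ put
\[
\fa_w=\fa_{i_1}\cdots\fa_{i_k},\qquad \La_w=\Pi/\fa_w .
\]

\begin{Prop}[{\cite[\S III.1]{BIRS}, \cite[\S5]{BKT}}]\label{socle}
The ideal $\fa_w$ depends only on $w$. If $|s_iw|>|w|$, then no nonzero element of $e_i\La_w$ is killed by left multiplication by all arrows.
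\end{Prop}

\begin{Rem}
The references work with non-Dynkin graphs, and prove that $\operatorname{Tor}_1(S_i,\fa_w)=0$ for the simple module $S_i$ when $|s_iw|>|w|$. This group is $\operatorname{Tor}_2(S_i,\La_w)$, which is the space of elements in question. Replacing the Dynkin diagram by the extended one does not change $\La_w$ for $w\in W$.
\end{Rem}

Let $h_{ij}(v)=\sum_n\dim(e_i(\La_w)_ne_j)\,v^n$. These polynomials are computed by the recursion \eqref{recursion} below. Define integers $c_k(w)$ by
\begin{equation}\label{ck}
\sum_{k\geqslant0}c_k(w)v^{2k}=r-(1+v^2)\sum_ih_{ii}(v)+v\sum_{(i,j):\,i\sim j}h_{ij}(v).
\end{equation}
For a graded quotient $\La$ of $\Pi$ and $\zeta\in\kk^\times$, define the \emph{twisted centre}
\[
Z_\zeta(\La)=\Bigl\{x\in\bigoplus_ie_i\La e_i\ \Big|\ ax=\zeta xa\text{ for every arrow }a\Bigr\}.
\]
It is graded and lies in even degrees. We set $z_k(w)=\dim Z_{q^{1/2}}(\La_w)_{2k-2}$, so that $z_0(w)=0$. Reversal of paths takes $\fa_w$ to $\fa_{w^{-1}}$. Hence
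\begin{equation}\label{reverse}
c_k(w)=c_k(w^{-1}),\qquad \dim Z_{q^{-1/2}}(\La_w)_{2k-2}=z_k(w^{-1}).
\end{equation}

\subsection{Motivation and main results}

\subsubsection{Motivation}
For a Coxeter element $w$, each of $\chi$ and $\chi'$ occurs in a single degree, namely $2r-1$ and $r+1$ \cite{Lu1}. For a general $w$ a character may occur with the same eigenvalue of $F$ in two degrees of opposite parity, and then \eqref{lefschetz} does not detect it. Thus some invariant of $w$ finer than the character values of $T_w$ is needed. For $\chi$ and $\chi'$ this invariant is the twisted centre.

\subsubsection{Main result: all simply laced types}

\begin{Thm}\label{main}
Let $w\in W$.
\begin{enumerate}
\item[$(a)$] The space $H^j_c(X(w))_{\chi'}$ vanishes unless $j\in\{|w|,|w|+1\}$. The eigenvalues of $F$ on it are of the form $q^k$ with $k\geqslant0$. The multiplicity of $q^k$ is $c_k(w)+z_k(w)$ for $j=|w|$, and $z_k(w)$ for $j=|w|+1$.
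\item[$(b)$] For every $k\geqslant0$ we have
\begin{align*}
\dim H_c^{2|w|-2k}(X(w))_\chi&=c_k(w)+z_k(w^{-1}),\\
\dim H_c^{2|w|-2k+1}(X(w))_\chi&=z_k(w^{-1}).
\end{align*}
\end{enumerate}
\end{Thm}

By $(a)$ and \eqref{lefschetz}, the polynomial \eqref{ck} equals $(-1)^{|w|}\tr(T_w,E')$. So the numbers $z_k$ are exactly what the trace formula does not provide. Comparing $(a)$ with $(b)$ gives the following symmetry.

\begin{Cor}\label{mirror}
For $\epsilon\in\{0,1\}$, the multiplicity of the eigenvalue $q^k$ on $H_c^{|w|+\epsilon}(X(w))_{\chi'}$ equals $\dim H_c^{2|w|-2k+\epsilon}(X(w^{-1}))_\chi$.
\end{Cor}

\begin{Example}
For a Coxeter element, $\La_w$ is the path algebra of an orientation of the diagram. The twisted centre is given by one equation $x_j=q^{1/2}x_i$ for each edge of a tree, so $z_1=1$. Also $c_1=(r-1)-r=-1$, and all other $c_k,z_k$ vanish. We recover the degrees found in \cite{Lu1}.
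\end{Example}

\subsubsection{Main result: type $A$}
Let $W=S_n$, $n\geqslant3$. Call $p\in\{1,\dots,n\}$ an \emph{opener} if $w(p)>p$ and $w^{-1}(p)>p$, and a \emph{closer} if $w(p)<p$ and $w^{-1}(p)<p$. Call it \emph{transient} if it is neither of these and is not fixed by $w$. The height
\[
m_p=\#\{a\leqslant p\mid w(a)>p\}
\]
increases by one at an opener, decreases by one at a closer, and is constant otherwise. This is the usual Motzkin path of $w$ \cite{FZ}.

Match the openers with the closers like parentheses. A matched pair $(a,b)$ is called an \emph{arch of level} $m_a$. We add the outer arch $(0,n+1)$, of level $0$. The \emph{children} of an arch are the arches and the fixed points of $w$ that lie inside it but not inside a smaller arch.

\begin{Thm}\label{mainA}
Let $w\in S_n$. Then $z_k(w)=z_k(w^{-1})$ is the number of arches of level $k$ without children, and
\[
c_k(w)+z_k(w)=\sum(\text{number of children}-1),
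\]
where the sum is over the arches of level $k$ that have children. In particular, the multiplicities of $\chi$ and $\chi'$ in $H^j_c(X(w))$ do not depend on $q$.
\end{Thm}

\begin{Example}
Let $w=(1\,8)(2\,3)(4\,7)\in S_8$, of length $19$. The outer arch has one child. The arch $(1,8)$ has level $1$ and two children. The arches $(2,3)$ and $(4,7)$ have level $2$, and have zero and two children respectively. So $\chi$ occurs once in each of the degrees $34,35,36$. The character $\chi'$ occurs in degree $19$ with eigenvalues $q$ and $q^2$, and in degree $20$ with eigenvalue $q^2$. The two occurrences of $q^2$ cancel in \eqref{lefschetz}.
\end{Example}

\subsubsection{Main steps of the proof of Theorem~\ref{main}}
Let $F_\bi$ be the Rouquier complex of a reduced word for $w$. We first show that, after regrading, the two multiplicity spaces are the cohomology of complexes $\Theta'(F_\bi)$ and $\Theta(F_\bi)$, for certain functors $\Theta'$ and $\Theta$ on Soergel bimodules. On their values the left and right actions of a linear polynomial differ by the factor $q^{\pm1}$. This relation forces all structure constants of the functors, so they agree with the algebraic models. In a model, $F_\bi$ reduces to a subcomplex of the bar complex of the zigzag algebra, governed by $\La_w$. Its twisted trace splits into complexes with at most three terms, whose cohomology we compute.

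\section{Subregular traces on Soergel bimodules}\label{s3}

\subsection{Soergel bimodules}
Let $\fh^*$ be the span of the roots over $\kk$, and let $R=\operatorname{Sym}(\fh^*)$, with $\fh^*$ in degree $2$. Put $B_i=R\otimes_{R^{s_i}}R$ and $B_\bi=B_{i_1}\otimes_R\cdots\otimes_RB_{i_k}$. Let $\CS$ be the category of direct sums of shifts of graded summands of the $B_\bi$, with bimodule maps of all degrees as morphisms. We use the two dot morphisms
\[
d_i\colon B_i\to R,\ \ f\otimes g\mapsto fg,\qquad u_i\colon R\to B_i,\ \ 1\mapsto\tfrac12(\alpha_i\otimes1+1\otimes\alpha_i).
\]
Let $F_i=[B_i\xrightarrow{d_i}R]$, with $R$ in cohomological degree $0$, and let $F_\bi=F_{i_1}\otimes_R\cdots\otimes_RF_{i_k}$.

\subsection{Rigidity of subregular traces}
Let $\zeta\in\{q^{1/2},q^{-1/2}\}$.

\begin{Def}
A \emph{subregular $\zeta$-trace} is a linear functor $\Theta$ from $\CS$ to finite dimensional vector spaces with the following properties.
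\begin{enumerate}
\item[(T1)] $\dim\Theta(B_\bi)=t_\bi(1)$ for every word $\bi$.
\item[(T2)] For $f\in\fh^*$ and $B\in\CS$, left multiplication by $f$ on $B$ induces a nilpotent operator on $\Theta(B)$, and right multiplication by $f$ induces $\zeta^2$ times this operator.
\item[(T3)] $\Theta(u_id_i)\ne0$ for every $i$.
\end{enumerate}
It is \emph{graded} if it takes values in graded spaces, respects degrees, and $\Theta(R)$ lies in degree $0$.
\end{Def}

\begin{Lem}\label{support}
A subregular $\zeta$-trace kills every indecomposable object of $\CS$ other than the shifts of $R$, of $B_i$, and of $B_iB_j$ with $i\sim j$.
\end{Lem}

\begin{proof}
We use \ref{S1}. Let $B_z$ be one of the other indecomposables, and let $\bi$ be a reduced word for $z$. If two consecutive letters of $\bi$ are not adjacent, then $t_\bi=0$ by \eqref{tword}. If $\bi$ is a path of at least three vertices without backtracking, then its ends are distinct and not adjacent, so again $t_\bi=0$. In these cases $\Theta(B_\bi)=0$.

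Otherwise $\bi$ contains consecutive letters $i,j,i$ with $i\sim j$. Let $\bi'$ be obtained by replacing them with $i$. Up to shift, $B_\bi\simeq B_{\bi'}\oplus B'$, and $B_z$ is a summand of $B'$. Since $t_\bi(1)=t_{\bi'}(1)$, we get $\Theta(B')=0$.
\end{proof}

\begin{Prop}\label{rigid}
Any two subregular $\zeta$-traces are isomorphic. If both are graded, the isomorphism can be chosen to preserve degrees.
\end{Prop}

\begin{proof}
Let $\Theta$ be a subregular $\zeta$-trace. We write a morphism and its image under $\Theta$ in the same way. By (T1), the spaces $\Theta(R)$, $\Theta(B_i)$ and $\Theta(B_iB_j)$, $i\sim j$, have dimensions $r$, $2$ and $1$. We construct bases of them in which the dots and the polynomials act by matrices independent of $\Theta$.

By (T2), $\fh^*$ acts by zero on $\Theta(R)$, where the left and right actions agree, and on the line $\Theta(B_iB_j)$. Likewise an $s_i$-invariant $f\in\fh^*$ acts by zero on $\Theta(B_i)$. Hence any $f$ acts there on the left by $\langle f,\alpha_i^\vee\rangle\epsilon_i$, where $\epsilon_i$ is the left action of $\alpha_i/2$. The endomorphism $u_id_i$ of $B_i$ is the sum of the left and right multiplications by $\alpha_i/2$, so it acts by $(1+\zeta^2)\epsilon_i$. By (T3), $\epsilon_i$ is a nonzero nilpotent operator. Choose a basis $\xi_i,\ \eta_i=\epsilon_i\xi_i$ of $\Theta(B_i)$, and put $\beta_i=d_i\xi_i$. Then
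\[
d_i\eta_i=0,\qquad u_i\beta_i=(1+\zeta^2)\eta_i .
\]

Let $i\sim j$. The four dot morphisms between $B_iB_j$ and $B_i,B_j$ satisfy
\begin{align*}
(1\otimes d_j)(1\otimes u_j)&=-\zeta^2\epsilon_i,& (d_i\otimes1)(1\otimes u_j)&=u_jd_i,\\
(d_i\otimes1)(u_i\otimes1)&=-\epsilon_j,& (1\otimes d_j)(u_i\otimes1)&=u_id_j.
\end{align*}
Indeed, the two compositions on the left are right multiplication by $\alpha_j$ on $B_i$ and left multiplication by $\alpha_i$ on $B_j$. It follows that $\pi_{ij}=(1\otimes u_j)\xi_i$ is a basis of $\Theta(B_iB_j)$, and that $(u_i\otimes1)\xi_j=\kappa_{ij}\pi_{ij}$ with $\kappa_{ij}\neq0$. Both maps to $\Theta(B_iB_j)$ commute with $\fh^*$, so they kill $\eta_i$ and $\eta_j$ respectively. The four identities now read
\begin{align*}
(1\otimes d_j)\pi_{ij}&=-\zeta^2\eta_i,& u_j\beta_i&=-\kappa_{ij}^{-1}\eta_j,\\
(d_i\otimes1)\pi_{ij}&=-\kappa_{ij}^{-1}\eta_j,& u_i\beta_j&=-\zeta^2\kappa_{ij}\eta_i.
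\end{align*}
Exchanging $i$ and $j$ gives also $u_i\beta_j=-\kappa_{ji}^{-1}\eta_i$, whence $\kappa_{ij}\kappa_{ji}=\zeta^{-2}$. Multiplying the $\xi_i$ by scalars $\lambda_i$ multiplies $\kappa_{ij}$ by $\lambda_j/\lambda_i$. As the diagram is a tree, we can arrange that $\kappa_{ij}=\zeta^{-1}$ for all $i\sim j$. Then $u_j\beta_i=-\zeta\eta_j$.

If $i\neq j$ are not adjacent, then $u_jd_i$ factors through $B_iB_j$, so $u_j\beta_i=0$. The matrix of the coefficients of $\eta_j$ in $u_j\beta_i$ is thus $1+\zeta^2-\zeta N$, where $N$ is the adjacency matrix. It is invertible, because $(\zeta+\zeta^{-1})^2=q+2+q^{-1}>4$ while the eigenvalues of $N$ lie in $(-2,2)$. Hence the $\beta_i$ form a basis of $\Theta(R)$.

By \ref{S2}, dots and polynomials generate all morphisms between the objects $R,B_i,B_iB_j$. So matching the bases identifies any two subregular $\zeta$-traces on these objects, and by Lemma~\ref{support} on all of $\CS$. In the graded case we take the $\xi_i$ homogeneous. They have degree $0$ because $\beta_i\neq0$, and this fixes the degrees of all basis vectors.
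\end{proof}

\section{Geometric realization of subregular traces}\label{s4}

\subsection{The character $\chi'$ via compactifications}

\begin{Prop}\label{geom1}
There is a graded subregular $q^{1/2}$-trace $\Theta'$ with the following property. For every word $\bi$ of length $k$, the eigenvalues of $F$ on $H^j_c(X(\bi))_{\chi'}$ are powers of $q$, and the generalized eigenspace of $q^n$ is isomorphic to the part of internal degree $2n$ of $H^{j-k-2n}(\Theta'(F_\bi))$.
\end{Prop}

\begin{proof}
Let $K_\bi$ be the complex on $\CB\times\CB$ that corresponds to $B_\bi$ by \ref{S4}, and let $\gamma\colon\CB\to\CB\times\CB$ be the map $b\mapsto(b,F(b))$. It is $G^F$-equivariant. Put
\[
\Theta'(B_\bi)=H^*(\CB,\gamma^*K_\bi)_{\chi'}=H^*(\overline X(\bi))_{\chi'},
\]
where the equality is proper base change. By \ref{S4} this is a graded functor on the $B_\bi$, and it extends to $\CS$. The space $\Theta'(R)=\kk[\CB^F]_{\chi'}$ lies in degree $0$.

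Summing \eqref{lefschetz} over the subwords of $\bi$, we find that the alternating trace of $F^m$ on $\Theta'(B_\bi)$ is the value of $t_\bi$ at $v^2=q^m$, for every $m$. The cohomology of $\overline X(\bi)$ is pure. Therefore $\Theta'(B_\bi)$ has graded dimension $t_\bi(v)$, and $q^n$ is the only eigenvalue in degree $2n$. This proves (T1).

Left and right multiplication by $f\in\fh^*$ act as the cup product with the corresponding class $c_f\in H^2(\CB)$ and with $F^*c_f=qc_f$. This proves (T2). The variety $\overline X(i)$ is a disjoint union of projective lines, on each of which $c_{\alpha_i}$ is nonzero. So $u_id_i$, which acts by $\frac12(1+q)c_{\alpha_i}$, maps $H^0$ isomorphically onto $H^2$. This proves (T3).

The normal crossing divisor gives an $F$-equivariant spectral sequence
\[
E_1^{p,m}=\bigoplus_{\bi'}H^m(\overline X(\bi'))_{\chi'}\ \Longrightarrow\ H^{p+m}_c(X(\bi))_{\chi'},
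\]
where $\bi'$ runs over the subwords obtained by deleting $p$ letters. Its first differential is the alternating sum of the restriction maps, which correspond to the morphisms $d_i$. Thus $E_2^{p,m}$ is the part of internal degree $m$ of $H^{p-k}(\Theta'(F_\bi))$. Different rows have different eigenvalues of $F$, so $E_2=E_\infty$.
\end{proof}

\subsection{The character $\chi$ via tilting sheaves}
We use the category $\widehat\CM$ and the objects $\hD_x,\hN_x,\hT_\bi$ described in Section~\ref{appB}. Let $\lambda\colon G\to G$ be the Lang map $g\mapsto g^{-1}F(g)$. It is finite \'etale and invariant under left translation by $G^F$. For an object $K$ of $\widehat\CM$ represented by a pro-system $(K_n)$, put
\[
\Tr^j(K)=\varprojlim_nH_c^{j+c}(G,\lambda^*K_n),
\]
where the integer $c$ is fixed in the next lemma. Inverse limits of finite dimensional spaces are exact, so the $\Tr^j$ take distinguished triangles to long exact sequences of $G^F$-modules.

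\begin{Lem}\label{standard}
For a suitable $c$ and all $x\in W$ we have
\[
\Tr^j(\hD_x)\simeq H_c^{|x|+j}(X(x)),\qquad \Tr^j(\hN_x)\simeq H^{|x|+j}(X(x)).
\]
Consequently $\Tr^j(\hT_\bi)=0$ for $j\neq0$.
\end{Lem}

\begin{proof}
The projection $p\colon G\to\CB$ restricts to a $\mathbf B$-torsor $\lambda^{-1}(\mathbf Bx\mathbf B)\to X(x)$. Identify one of its fibres with $\mathbf B$. The composition of $\lambda$ with $\mathbf U\dot x\mathbf T\mathbf U\to\mathbf T$ is then, up to a translation, the projection $\mathbf B\to\mathbf T$ followed by the isogeny $t\mapsto F(t)\,\dot x^{-1}t^{-1}\dot x$. The pullback of the free pro-unipotent local system under an isogeny is again free of rank one. Its compactly supported cohomology is one dimensional and lies in the top degree. Hence the augmentation $\widehat{\mathcal L}_x\to\kk$ and the trace map give an isomorphism of pro-objects on $X(x)$,
\[
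p_!\lambda^*\widehat{\mathcal L}_x\simeq\kk[-2\dim\mathbf B].
\]
This proves the formula for $\hD_x$, with $c$ independent of $x$.

The functor $\lambda^*$ commutes with $*$-extension, since $\lambda$ is \'etale. On the constant sheaf of $p^{-1}(X(x))$, the functor $p_!$ also commutes with $*$-extension, by smooth base change and local triviality of $p$. The same then holds on successive extensions of constant sheaves, and the terms of $\lambda^*\widehat{\mathcal L}_x$ are of this form. Since $\CB$ is complete, the formula for $\hN_x$ follows.

By \eqref{vanish} and Poincar\'e duality, $\Tr^j(\hD_x)=0$ for $j<0$ and $\Tr^j(\hN_x)=0$ for $j>0$. The last assertion follows from the two filtrations in \ref{M2}.
\end{proof}

\begin{Prop}\label{geom2}
There is a subregular $q^{-1/2}$-trace $\Theta$ such that, for every reduced word $\bi$ for $w$,
\[
H^j_c(X(w))_\chi\simeq H^{j-2|w|}(\Theta(F_\bi)).
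\]
\end{Prop}

\begin{proof}
Put $\Theta(B_\bi)=\Tr^0(\hT_\bi)_\chi$. By \ref{M3} this is a functor on the $B_\bi$, and it extends to $\CS$.

By Lemma~\ref{standard} and the case $m=0$ of \eqref{lefschetz}, the Euler characteristic of $\Tr^*(\hD_x)_\chi$ is $(-1)^{|x|}\tr(x,E)=\tr(x,E')$, where $v=1$. The multiplicities in \ref{M2} now give $\dim\Theta(B_\bi)=t_\bi(1)$, which is (T1).

The monodromy operators are nilpotent on $\Theta(B_\bi)$, because this space is finite dimensional. We have $\lambda(gt)=t^{-1}\lambda(g)t^q$ for $t\in\mathbf T$. So the monodromy of $\lambda^*K$ for right translation by $\mathbf T$ is $q$ times the right monodromy of $K$ minus its left monodromy. Monodromy commutes with direct image under an equivariant map, so it acts by zero on $H_c^*(G,\lambda^*K)$. This is (T2) with $\zeta^2=q^{-1}$.

For (T3), apply $\Tr$ to the two sequences in \ref{M2}. We obtain exact sequences
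\begin{gather*}
\Tr^0(\hT_i)\xrightarrow{d_i}\Tr^0(\hD_1)\to H^2_c(X(s_i))\to0,\\
0\to H^0(X(s_i))\to\Tr^0(\hD_1)\xrightarrow{u_i}\Tr^0(\hT_i).
\end{gather*}
All the sheaves involved are supported on the minimal parabolic subgroup $P_i$, and $\lambda^{-1}(P_i)=G^F\times^{P_i^F}P_i$. So these sequences are induced from sequences of $P_i^F$-modules. Before induction, $\Tr^0(\hD_1)$ is $\kk[\mathbb P^1(\mathbb F_q)]=1\oplus\mathrm{St}$, and $H^2_c$ and $H^0$ are the trivial module. Therefore the image of $u_id_i$ is isomorphic to $\operatorname{Ind}_{P_i^F}^{G^F}\mathrm{St}$. This contains $\chi$, because $-1$ is an eigenvalue of $s_i$ on $E$.

Finally, by \ref{M3} the complex $F_\bi$ gives a complex of tilting objects. We place it in degrees $0,\dots,|w|$, and claim that it is a resolution of $\hD_w$. Suppose that this holds for $w$, and let $|ws_i|>|w|$. Since convolution with $\hT_i$ is exact, it takes our resolution to a resolution of $\hD_w*\hT_i$. By \ref{M1} and \ref{M2} there is an exact sequence
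\[
0\to\hD_{ws_i}\to\hD_w*\hT_i\to\hD_w\to0 .
\]
The shifted cone of the map between the two resolutions is the complex for the longer word, so it resolves $\hD_{ws_i}$. This proves the claim by induction. By Lemma~\ref{standard} the resolution computes $\Tr^*(\hD_w)$, so that $H_c^{|w|+p}(X(w))_\chi\simeq H^{p-|w|}(\Theta(F_\bi))$.
\end{proof}

\section{The subregular cell quotient}\label{s5}

\subsection{The zigzag algebra and the model trace}
Let $A$ be the zigzag algebra of the diagram. It has a basis consisting of the idempotents $e_i$, the arrows $(i|j)$, and elements $x_i$ of degree $2$. We have $(i|j)(j|i)=x_i$ for every $j\sim i$, and all other products of basis elements of positive degree vanish. The graded dimension of $e_iAe_j$ is $g_{ij}$. Choose signs $\varepsilon_i=\pm1$ with $\varepsilon_i=-\varepsilon_j$ whenever $i\sim j$.

The next statement is known in several forms \cite{KS,HK,Ro,El}. We include the verification in the form that we need.

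\begin{Prop}\label{Phi}
There is a graded monoidal functor $\Phi$ from $\CS$ to $A$-bimodules such that $\Phi(B_i)=Ae_i\otimes e_iA$, the map $\Phi(d_i)$ is the multiplication, and
\begin{gather*}
\Phi(u_i)(1)=\varepsilon_i\Bigl(x_i\otimes e_i+e_i\otimes x_i+\sum_{j\sim i}(j|i)\otimes(i|j)\Bigr),\\
\Phi(f)=\sum_j\langle f,\alpha_j^\vee\rangle\varepsilon_jx_j\qquad(f\in\fh^*).
\end{gather*}
\end{Prop}

\begin{proof}
We use the presentation \ref{S3}. We have $\Phi(B_iB_i)=Ae_i\otimes e_iAe_i\otimes e_iA$. Define the comultiplication by inserting $e_i$ in the middle, and the multiplication by applying the functional $e_i\mapsto0$, $x_i\mapsto\varepsilon_i$ to the middle factor. Up to the sign $\varepsilon_i$, the element $\Phi(u_i)(1)$ is the Casimir element of the perfect pairing between $e_iA$ and $Ae_i$. So we obtain the Frobenius algebra structure coming from this pairing. The needle relation holds because the functional kills $e_i$. Further,
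\[
\Phi(d_iu_i)=\varepsilon_i\Bigl(2x_i+\sum_{j\sim i}x_j\Bigr)=\Phi(\alpha_i).
\]
Both sides of the forcing relation send $e_i\otimes e_i$ to $\langle f,\alpha_i^\vee\rangle\varepsilon_i(x_i\otimes e_i+e_i\otimes x_i)$.

Send all $4$-valent and $6$-valent vertices to zero. If $i\ne j$ are not adjacent, then $\Phi(B_iB_j)=0$, so the dot relation holds. If $i\sim j$, the two terms of the Jones--Wenzl morphism \eqref{JW} send the generator $e_i\otimes(i|j)\otimes e_j$ to $(i|j)\otimes(j|i)\otimes(i|j)$ multiplied by $\varepsilon_j$ and by $\varepsilon_i$. They cancel, so the dot relation holds in this case too.
\end{proof}

\begin{Rem}
The subregular cell of $W$ consists of the elements $z\ne1$ with a unique reduced word. That word is the path in the diagram between two vertices $i$ and $j$, and $\Phi(B_z)$ is a shift of $Ae_i\otimes e_jA$. The argument of Lemma~\ref{support} shows that $\Phi$ kills $B_z$ for all $z$ in the lower cells.
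\end{Rem}

For a graded $A$-bimodule $M$, let $\tau_\zeta(M)$ be the quotient of $M$ by the span of the elements $ma-\zeta^{\deg a}am$, with $a\in A$ homogeneous. This is the quantum Hochschild homology of \cite{BPW} in degree zero.

\begin{Lem}\label{model}
The functor $\tau_\zeta\Phi$ is a graded subregular $\zeta$-trace.
\end{Lem}

\begin{proof}
In $\tau_\zeta(A)$ the arrows vanish, and for $j\sim i$ we have $x_i=\zeta x_j=\zeta^2x_i$. So $\tau_\zeta(A)$ has basis $e_i$, $i\in I$. For a vector space $N$ we have $\tau_\zeta(Ae_i\otimes N\otimes e_jA)\simeq e_jAe_i\otimes N$. Together with \eqref{tword} this gives (T1). Property (T2) is immediate from the definition. Finally, $u_id_i$ takes $e_i\in e_iAe_i=\tau_\zeta\Phi(B_i)$ to $\varepsilon_i(1+\zeta^2)x_i$, which gives (T3).
\end{proof}

Propositions~\ref{rigid} and~\ref{geom1} now give an explicit complex for every positive braid.

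\begin{Thm}\label{braids}
Let $\bi$ be any word of length $k$. The generalized eigenspace of $q^n$ in $H^j_c(X(\bi))_{\chi'}$ is isomorphic to the part of internal degree $2n$ of $H^{j-k-2n}(\tau_{q^{1/2}}\Phi(F_\bi))$.
\end{Thm}

\subsection{Structure of $\Phi(F_\bi)$ for a reduced word}
Let $A_0=\bigoplus_i\kk e_i$, and let $V$ be the span of the arrows. In this subsection, tensor products involving $V$ or $\La^\vee$ are taken over $A_0$. Declare the paths to be an orthonormal basis of $V^{\otimes n}$. For a graded quotient $\La$ of $\Pi$, let $\La_n^\vee\subset V^{\otimes n}$ be the orthogonal of the kernel of $V^{\otimes n}\to\La_n$. It is dual to $\La_n$, and lies in both $V\otimes\La^\vee_{n-1}$ and $\La^\vee_{n-1}\otimes V$.

The multiplication $V\otimes V\to A$ is $p\mapsto\sum_i\langle p,\omega_i\rangle x_i$. So multiplying two neighbouring tensor factors kills $\La_n^\vee$. It follows that the augmented bar complex of $A$ over $A_0$ has a subcomplex $\CK(\La)$ with
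\[
\CK(\La)^0=A,\qquad \CK(\La)^{-1-n}=A\otimes\La_n^\vee\otimes A\quad(n\geqslant0).
\]
Its differential is the multiplication for $n=0$, and for $n>0$ it is the restriction of
\begin{equation}\label{bar}
1\otimes a_1\cdots a_n\otimes1\mapsto a_1\otimes a_2\cdots a_n\otimes1+(-1)^n\,1\otimes a_1\cdots a_{n-1}\otimes a_n .
\end{equation}

\begin{Prop}\label{minimal}
If $\bi$ is a reduced word for $w$, then $\Phi(F_\bi)$ and $\CK(\La_w)$ are homotopy equivalent as complexes of graded bimodules.
\end{Prop}

\begin{proof}
For $w=1$ both complexes are $A$. Let $|s_iw|>|w|$, and write $\La=\La_w$, $\La'=\La_{s_iw}$, $\CK=\CK(\La)$ and $\CK'=\CK(\La')$. By induction it is enough to prove that $\CK'$ is homotopy equivalent to
\[
\Phi(F_i)\otimes_A\CK=\operatorname{Cone}(Ae_i\otimes_\kk e_i\CK\to\CK).
\]

We have $\fa_{s_iw}=\fa_i\fa_w$, and $e_i\fa_i=e_i\Pi_{>0}$. Therefore $e_j\La'=e_j\La$ for $j\neq i$, and $e_i\La'=e_i\Pi/e_i\Pi_{>0}\fa_w$. For $n\geqslant1$ there is an exact sequence
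\begin{equation}\label{ses}
0\to e_i\La_{n-2}\to e_iV\otimes\La_{n-1}\to e_i\La'_n\to0,
\end{equation}
whose first map is $y\mapsto\sum_{j\sim i}(i|j)\otimes(j|i)y$. Indeed, exactness in the middle and on the right is obtained by tensoring the presentation $e_i\Pi\to e_iV\otimes\Pi\to e_i\Pi_{>0}\to0$ with $\La$ over $\Pi$. Exactness on the left is Proposition~\ref{socle}.

In particular $e_i\La_n'^\vee\subset e_iV\otimes\La_{n-1}^\vee$, so that
\[
\mathcal N=e_i\CK+(e_i\otimes\La'^\vee\otimes A)\subset e_i\CK'
\]
is a subcomplex of right $A$-modules. It is bounded, and its terms are projective. The complex $\mathcal N\otimes_AA_0$ splits according to the internal degree. In degree $0$ it is the identity map of $\kk e_i$, and in degree $n\geqslant1$ it is dual to \eqref{ses}. Hence it is acyclic, and $\mathcal N$ is contractible.

Since $\CK'/\CK=Ae_i\otimes_\kk(\mathcal N/e_i\CK)$, there is a termwise split exact sequence
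\[
0\to Ae_i\otimes_\kk e_i\CK\to\CK\oplus(Ae_i\otimes_\kk\mathcal N)\to\CK'\to0 .
\]
The second summand in the middle is contractible, so $\CK'$ is homotopy equivalent to the required cone.
\end{proof}

By \eqref{ses}, passing from $w$ to $s_iw$ with $|s_iw|>|w|$ changes only the $i$-th row of the matrix $(h_{ij})$, by the rule
\begin{equation}\label{recursion}
h_{ij}\longmapsto\delta_{ij}+v\sum_{l\sim i}h_{lj}-v^2h_{ij}.
\end{equation}
At $v=1$ this gives the known formula
\begin{equation}\label{dimvec}
\sum_ih_{ij}(1)\alpha_i=\varpi_j-w\varpi_j .
\end{equation}

\subsection{Computation of the cohomology and the proof of Theorem~\ref{main}}

\begin{Prop}\label{homology}
The complex $\tau_\zeta\CK(\La_w)$ lies in even internal degrees. In internal degree $2k$ its cohomology is concentrated in the degrees $1-2k$ and $-2k$. The dimensions there are $z$ and $c_k(w)+z$ respectively, where $z=\dim Z_\zeta(\La_w)_{2k-2}$.
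\end{Prop}

\begin{proof}
Write $\La=\La_w$, and let $[b|p]$ be the class of $b\otimes p\otimes1$. These classes identify the term of degree $-1-n$ with $\bigoplus_{i,j}e_jAe_i\otimes e_i\La_n^\vee e_j$. Closed paths have even length, so only even internal degrees occur. By \eqref{bar}, the differential for $n>0$ is
\[
[b|a_1\cdots a_n]\mapsto[ba_1|a_2\cdots a_n]+(-1)^n\zeta\,[a_nb|a_1\cdots a_{n-1}].
\]

In internal degree $0$ the complex is the inclusion of $\La_0^\vee$ into $A_0$. Its cokernel has dimension $c_0(w)$, as required.

For $k\geqslant1$, the part of internal degree $2k$ is
\[
\bigoplus_ie_i\La^\vee_{2k}e_i\xrightarrow{\ \partial_1\ }\bigoplus_{(i,j):\,i\sim j}e_i\La^\vee_{2k-1}e_j\xrightarrow{\ \partial_2\ }\bigoplus_ie_i\La^\vee_{2k-2}e_i,
\]
in the degrees $-1-2k$, $-2k$, $1-2k$. The three terms correspond to $b=e_i$, $b=(j|i)$ and $b=x_i$.

Regard the first two terms as spaces of linear combinations of closed paths of length $2k$, by concatenating $b$ and $p$. Then $\partial_1$ is a restriction of $1+\zeta\sigma$, where $\sigma$ is the cyclic rotation of paths. It is injective, since $\sigma$ has finite order and $\zeta$ is not a root of unity.

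Next let $a=(i|j)$ and $p\in e_i\La_{2k-1}^\vee e_j$. The products $(j|i)a_1$ and $a_n(j|i)$ are nonzero in $A$ exactly when $a_1=a$ and $a_n=a$ respectively. So for $x\in\bigoplus_le_l\La_{2k-2}e_l$ we get
\[
\langle x,\partial_2[(j|i)|p]\rangle=\langle ax-\zeta xa,\,p\rangle .
\]
Thus the cokernel of $\partial_2$ is dual to $Z_\zeta(\La)_{2k-2}$. By \eqref{ck}, the Euler characteristic of the complex is $c_k(w)$, and this gives the dimension of the middle cohomology.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\bi$ be a reduced word for $w$. By Theorem~\ref{braids} and Proposition~\ref{minimal}, the generalized eigenspace of $q^k$ in $H^j_c(X(w))_{\chi'}$ is the cohomology of $\tau_{q^{1/2}}\CK(\La_w)$ in degree $j-|w|-2k$ and internal degree $2k$. The degrees $-2k$ and $1-2k$ correspond to $j=|w|$ and $j=|w|+1$. So $(a)$ follows from Proposition~\ref{homology}.

By Propositions~\ref{geom2}, \ref{rigid}, \ref{minimal} and Lemma~\ref{model},
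\[
H^j_c(X(w))_\chi\simeq H^{j-2|w|}\bigl(\tau_{q^{-1/2}}\CK(\La_w)\bigr).
\]
Part $(b)$ now follows from Proposition~\ref{homology} and \eqref{reverse}.
\end{proof}

\section{The type $A$ case}\label{s6}

\subsection{Structure of $\La_w$}
Let $I=\{1,\dots,n-1\}$ and $\La=\La_w$. By the relations $\omega_i$, two paths with the same ends and the same length agree in $\Pi$ up to sign. So $e_i\La e_j$ has a basis consisting of one path of each of the lengths $|i-j|+2t$, where $0\leqslant t<m_{ij}:=h_{ij}(1)$. By \eqref{dimvec},
\[
m_{ij}=\min(i,j)-\#\{a\leqslant j\mid w(a)\leqslant i\}.
\]
In particular $m_{ii}$ is the height $m_i$. For $2\leqslant p\leqslant n-1$, the number $m_{p-1,p}$ equals $m_{p-1}-1$ if $w(p)<p$, and $m_{p-1}$ otherwise. The same holds for $m_{p,p-1}$, with $w^{-1}$ in place of $w$. We obtain the following description.

\begin{Lem}\label{typeA}
If $p$ is not transient, then $m_{p-1,p}=m_{p,p-1}=\min(m_{p-1},m_p)$. If $p$ is transient, then $m_{p-1}=m_p$, and the two numbers are $m_p$ and $m_p-1$ in some order.
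\end{Lem}

\subsection{Computation of $z_k(w)$ and the proof of Theorem~\ref{mainA}}

\begin{proof}[Proof of Theorem~\ref{mainA}]
Fix $k\geqslant1$. The space $e_i\La_{2k-2}e_i$ is a line if $m_i\geqslant k$, and is zero otherwise. The maximal intervals on which $m_i\geqslant k$ are the intervals $[a,b-1]$, where $(a,b)$ is an arch of level $k$.

Write $x\in\bigoplus_ie_i\La_{2k-2}e_i$ in the basis of paths, with coordinates $y_i$. The condition imposed by an arrow $(i|j)$ is empty if $m_{ij}<k$. Otherwise it reads $y_j=\pm\zeta y_i$. By Lemma~\ref{typeA}, conditions arise only at the positions $p$ with $a<p<b$ for some arch $(a,b)$ of level $k$. Such a position gives one equation between $y_{p-1}$ and $y_p$ if it is transient of height $k$, and two equations otherwise.

Two equations force $y_{p-1}=y_p=0$, since $\zeta^2\ne\pm1$. The remaining equations then force $x$ to vanish on the whole arch. So an arch contributes one dimension to $Z_\zeta(\La)_{2k-2}$ if all positions inside it are transient, that is, if it has no children. Otherwise it contributes nothing. This holds for both values $\zeta=q^{\pm1/2}$, and by \eqref{reverse} it proves the first assertion.

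Now let $(a,b)$ be an arch of level $k$ with $\nu$ children, containing $t$ transient positions of height $k$. Let $N_=$ and $N_>$ be the numbers of $i\in[a,b-1]$ with $m_i=k$ and with $m_i>k$, and let $N=N_=+N_>$. By \eqref{ck}, the arch contributes
\[
\bigl(2(N-1)-t\bigr)-N-N_>=N_=-t-2
\]
to $c_k(w)$. An index $i\in[a,b-1]$ with $m_i=k$ is either $a$, or one of the $t$ transient positions, or a child which is a fixed point, or the closer of a child which is an arch. Hence $N_==1+t+\nu$, and the contribution is $\nu-1$.

For $k=0$ we have $c_0(w)=\#\{i\in I\mid m_i=0\}$, which is the number of children of the outer arch minus one; this arch always has a child. Adding $z_k(w)$ to $c_k(w)$ removes the contribution $-1$ of each childless arch, and the second assertion follows.
\end{proof}

\section{Possible generalizations}\label{s7}

\subsection{Dependence on $q$}
The number $z_k(w)$ is the dimension of the kernel of a linear pencil with rational coefficients, evaluated at $q^{1/2}$. So for a fixed $W$ the multiplicities in Theorem~\ref{main} are the same for all but finitely many $q$. In type $A$ there are no exceptions, by Theorem~\ref{mainA}. We have not decided whether there are exceptions in types $D$ and $E$.

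\subsection{Other groups and other characters}
For split groups that are not simply laced, the family of the reflection character has several members, and Proposition~\ref{rigid} would have to classify several traces at once. For the other unipotent characters, the two functors of Section~\ref{s4} are still defined. It would be interesting to know whether the symmetry of Corollary~\ref{mirror} extends to every Alvis--Curtis dual pair.

\appendix
\section{Basic facts about Soergel bimodules and tilting sheaves}\label{app}

\subsection{Soergel bimodules}
For the first three statements see \cite{So2,EW}, and for the last see \cite{So1,BY}.

\begin{enumerate}
\renewcommand{\theenumi}{(S\arabic{enumi})}\renewcommand{\labelenumi}{\theenumi}
\item\label{S1} Decompositions of Soergel bimodules into graded indecomposables are unique. Up to shift, the indecomposables are bimodules $B_z$, $z\in W$. The bimodule $B_z$ is a summand of $B_\bi$ for every reduced word $\bi$ for $z$, and for no shorter word. For $i\sim j$ we have $B_iB_j\simeq B_{s_is_j}$ and $B_iB_jB_i\simeq B_{s_is_js_i}\oplus B_i$, up to shifts.

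\item\label{S2} Libedinsky's double leaves form a basis of $\Hom(B_\bi,B_{\bi'})$ over $R$. If each of $\bi,\bi'$ is empty, a single letter, or a pair of adjacent vertices, then the double leaves are compositions of dot morphisms, passing only through words of the same kind.

\item\label{S3} The monoidal category of the $B_\bi$ is generated by the polynomials, by a Frobenius algebra structure on each $B_i$ with unit $u_i$ and counit $d_i$, and by the $4$-valent and $6$-valent vertices. Apart from the Frobenius axioms, the one-colour relations are: the needle relation, saying that comultiplication followed by multiplication is zero; the relation $d_iu_i=\alpha_i$; and the forcing relation
\[
f\otimes1_{B_i}-1_{B_i}\otimes s_i(f)=\langle f,\alpha_i^\vee\rangle\,u_id_i\qquad(f\in\fh^*).
\]
In the remaining relations both sides contain a $4$-valent or $6$-valent vertex, except for the relations describing a dot placed on such a vertex. For non-adjacent $i,j$ this is an equality of morphisms with source $B_iB_j$. For $i\sim j$ it expresses the dotted vertex as a composite involving the Jones--Wenzl morphism
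\begin{equation}\label{JW}
(u_j\otimes1)(1\otimes d_j)+(1\otimes u_i)(d_i\otimes1)\colon B_iB_j\to B_jB_i .
\end{equation}

\item\label{S4} Let $K_\bi$ be the direct image to $\CB\times\CB$ of the constant sheaf on the variety of sequences $(b_0,\dots,b_k)$ with $(b_{t-1},b_t)$ in relative position $s_{i_t}$ or $1$. Then $H^*_G(K_\bi)=B_\bi$, and equivariant cohomology identifies $\bigoplus_n\Hom(K_\bi,K_{\bi'}[n])$, computed in the $G$-equivariant derived category, with $\Hom(B_\bi,B_{\bi'})$. Restriction to the locus $b_{t-1}=b_t$ corresponds to $d_{i_t}$.
\end{enumerate}

\subsection{Free-monodromic tilting sheaves}\label{appB}
We follow \cite[\S4 and Appendices A, C]{BY}; see also \cite{BR}. Let $\widehat\CM$ be the completed category of $\mathbf U\times\mathbf U$-equivariant complexes on $G$ that are unipotently monodromic under $\mathbf T\times\mathbf T$. Its objects are certain pro-systems of complexes, and its distinguished triangles come from pro-systems of distinguished triangles. It has a convolution product and a perverse $t$-structure.

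Let $\widehat{\mathcal L}_x$ be the pullback of the free pro-unipotent local system under $\mathbf U\dot x\mathbf T\mathbf U\to\mathbf T$. Let $\hD_x$ and $\hN_x$ be its $!$-extension and $*$-extension, shifted by $|x|$ plus a constant so as to be perverse. The logarithms of the left and right monodromy give two actions of $X_*(\mathbf T)\otimes\kk$, which agree on $\hD_1$. We identify this space with $\fh^*$ by $\alpha_i^\vee\mapsto\alpha_i$.

\begin{enumerate}
\renewcommand{\theenumi}{(M\arabic{enumi})}\renewcommand{\labelenumi}{\theenumi}
\item\label{M1} The object $\hD_1$ is the monoidal unit, and $\hD_x*\hD_{s_i}\simeq\hD_{xs_i}$ if $|xs_i|>|x|$.

\item\label{M2} There are perverse objects $\hT_i$ with exact sequences
\[
0\to\hD_{s_i}\to\hT_i\to\hD_1\to0,\qquad 0\to\hD_1\to\hT_i\to\hN_{s_i}\to0 .
\]
Convolution with $\hT_i$ is $t$-exact. The object $\hT_\bi=\hT_{i_1}*\cdots*\hT_{i_k}$ has a filtration by objects $\hD_x$ and a filtration by objects $\hN_x$. The multiplicity of $\hD_x$ is the coefficient of $x$ in $(1+s_{i_1})\cdots(1+s_{i_k})\in\mathbb Z[W]$.

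\item\label{M3} There is a fully faithful monoidal functor from the category of the $\hT_\bi$ to bimodules over the completion of $R$. It sends $\hT_\bi$ to the completion of $B_\bi$, and monodromy to multiplication. The maps $\hT_i\to\hD_1$ and $\hD_1\to\hT_i$ in \ref{M2} generate their Hom spaces over the completion of $R$, so they can be chosen to correspond to $d_i$ and $u_i$.
\end{enumerate}

\end{document}
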